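\documentclass[12pt,leqno]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

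\title[Diagonal Fourier coefficients]
{Determination of Siegel modular forms of arbitrary degree
by their diagonal Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Siegel modular form of any degree and of even weight on
$\Gamma_0^{(n)}(N)$ is determined by its Fourier coefficients at diagonal
matrices, provided that $4\nmid N$. In degree $n\geq 2$ this fails for
every level divisible by $4$. For arbitrary level and character, and for
integral or half-integral weight, the block diagonal matrices with blocks
of size at most two suffice. We give applications to lattices and to
special cycles on orthogonal Shimura varieties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The Fourier coefficients of a Siegel modular form of degree $n$ are
indexed by half-integral symmetric matrices of size $n$. It is an old
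problem to find small sets of indices whose coefficients determine the
form. For cusp forms of level one the primitive matrices have this
property, by Zagier~\cite{Za} in degree two and by Yamana~\cite{Ya} in
higher degree. So do the matrices of fundamental discriminant, by
Saha~\cite{Sa} in degree two and by B\"ocherer and Das~\cite{BD} in
general. Extensions to higher level were given by Anamby and
Das~\cite{AD} and by Washburn~\cite{Wa}.

The primitive and the fundamental matrices have positive density among
all indices. We consider instead the diagonal matrices, which lie in a
subspace of dimension $n$ of a space of dimension $n(n+1)/2$. The
question is whether a form $F$ is determined by its constant term with
respect to all the off-diagonal variables. This constant term should not
be confused with the restriction of $F$ to $\HH_1^n$. That restriction
does not determine $F$, as Igusa's cusp form of weight $10$ shows.

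The closest earlier result is due to Martin~\cite{Ma}. He proved that
diagonal coefficients determine cusp forms of \emph{degree two} and even
weight, when the level is odd and square-free and the character is
primitive. His work is related to a theorem of Skogman~\cite{Sk} on the
theta components of Jacobi forms of prime index. As far as we know, the
question has remained open in every degree $n\geq 3$, and for general
level also in degree two. Here we settle it in all degrees, and we find
exactly the levels for which the answer is positive.

In degree two one chooses a non-zero Fourier-Jacobi coefficient of prime
index, and one uses that the even part of the associated finite Weil
representation is irreducible. This cannot simply be repeated. The
discriminant group of a diagonal index of size $j$ has $2$-rank $j$, and
the irreducibility is lost at the prime $2$. Moreover, a quadratic form
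over $\Z_2$ need not be diagonalizable.

We therefore divide the problem into two parts. The first part is a
local-global principle, which says that, apart from a sign, the only
obstruction is $2$-adic. It holds in half-integral weight as well, and
this allows an induction on the degree. As in \cite{Sa}, we begin with
prime values of a quadratic form. We then average a Fourier-Jacobi
coefficient over Lagrangian subspaces over a finite field; the identity
behind this step is familiar from the theory of mutually unbiased bases
(cf.~\cite{WF}). In the second part we remove the $2$-adic obstruction.
For this we study the $2$-adic closure of the set of indices of non-zero
coefficients by means of twisted Jacquet modules.

\subsection{}
We now state the results. We write the Fourier expansion of a modular
form $F$ as
\[
 F(Z)=\sum_{T\geq 0} a(T)\,e(TZ).
\]
Let $k$ be an integer and let $\chi$ be a Dirichlet character modulo $N$.
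For $F\in M_k(\Gamma_0^{(n)}(N),\chi)$ and $U\in\GL_n(\Z)$ we have
$a(T[U])=\chi(\det U)(\det U)^k a(T)$. Hence all diagonal coefficients
vanish for a trivial reason unless $\chi(-1)=(-1)^k$.

\begin{theorem}\label{thm:main}
Assume that $4\nmid N$ and $\chi(-1)=(-1)^k$. Let
$F\in M_k(\Gamma_0^{(n)}(N),\chi)$. If
\[
 a(\diag(m_1,\dots,m_n))=0\qquad\mbox{for all } m_1,\dots,m_n\geq 0,
\]
then $F=0$.

On the other hand, if $4\mid N$ and $n\geq 2$, then for every even
$k>n+1$ there is a non-zero form in $M_k(\Gamma_0^{(n)}(N))$ all of whose
diagonal coefficients vanish.
\end{theorem}

The proof is completed in \S\ref{ss:main}. Applied to theta series, the
theorem gives the following.

\begin{cor}\label{cor:lattice}
Let $L_1$ and $L_2$ be positive definite even lattices whose levels are
not divisible by $4$. Assume that, for all $m_1,\dots,m_n\geq0$, they
contain the same number of $n$-tuples of pairwise orthogonal vectors
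$x_1,\dots,x_n$ with $(x_i,x_i)=2m_i$. Then their theta series of degree
$n$ coincide. If moreover $n\geq\operatorname{rank}L_1$, then $L_1$ and
$L_2$ are isometric.
\end{cor}

Next we turn to arbitrary level and to weights $k\in\frac12\Z$. For
$\epsilon\in\{0,1\}$ let $\MM_k^{(n),\epsilon}$ be the space of modular
forms of degree $n$ and weight $k$, on any congruence subgroup, whose
coefficients are supported on half-integral matrices and satisfy
\begin{equation}\label{eq:sign}
 a(T[U])=(\det U)^{\epsilon}a(T)\qquad (U\in\GL_n(\Z)).
\end{equation}
Every form with character on a group $\Gamma_0^{(n)}(N)$ lies in one of
these spaces. Let $n=n_1+\dots+n_t$ with $n_i\geq1$. We say that a matrix
is \emph{of shape} $(n_1,\dots,n_t)$ if it is block diagonal with blocks
of these sizes. The local-global principle reads as follows.

\begin{theorem}\label{thm:lg}
Let $F\in\MM_k^{(n),\epsilon}$, and assume that $\epsilon n_i$ is even
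for every $i$. Then the following conditions are equivalent.
\begin{enumerate}
\item $a(T)\neq0$ for some positive definite $T$ of shape
$(n_1,\dots,n_t)$.
\item $a(T)\neq0$ for some positive definite $T$ which is equivalent over
$\Z_2$ to a matrix of shape $(n_1,\dots,n_t)$.
\end{enumerate}
\end{theorem}

This is proved in \S\ref{s:lg}. If some $\epsilon n_i$ is odd, then (1)
never holds, by (\ref{eq:sign}). For blocks of size at most two the
$2$-adic condition disappears.

\begin{cor}\label{cor:two}
Every non-zero $F\in\MM_k^{(n),\epsilon}$ has a non-zero coefficient at a
block diagonal matrix whose blocks have size at most two.
\end{cor}

For the diagonal coefficients at an arbitrary level we have the
following statement.

\begin{theorem}\label{thm:nil}
Let $F\in\MM_k^{(n),0}$. If all diagonal coefficients of $F$ vanish, then
there is an integer $s\geq0$ such that $a(2^sT)=0$ for every
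half-integral $T$.
\end{theorem}

In other words, such a form is annihilated by a power of the operator
$U(2)$. The proof is in \S\ref{ss:nil}.

Finally, let $L$ be an even lattice of signature $(m,2)$, and let $X_L$
be the quotient of the associated Hermitian domain by the discriminant
kernel of $L$. Let $1\leq n\leq m$. For half-integral $T\geq0$ of size
$n$, let $Z(T)\in\mathrm{CH}^n(X_L)_{\C}$ be the class of Kudla's special
cycle attached to the $n$-tuples in $L$ with Gram matrix $2T$
(cf.~\cite{Ku,BR}).

\begin{cor}\label{cor:cycle}
The span of the classes $Z(T)$ is generated by those for which $T$ is
block diagonal with blocks of size at most two. If the level of $L$ is
not divisible by $4$, it is generated by those for which $T$ is diagonal.
\end{cor}

Corollaries \ref{cor:lattice} and \ref{cor:cycle} are deduced in
\S\ref{ss:cor}.

\medskip
\noindent\textit{Remark 1.1.}
The forms above need not be cusp forms or Hecke eigenforms, and the
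determination results need no lower bound on the weight.

\medskip
\noindent\textit{Remark 1.2.}
We give no bound for the first non-zero diagonal coefficient. In
half-integral weight we prove Theorems \ref{thm:lg} and \ref{thm:nil},
but we do not determine the levels at which the diagonal coefficients
suffice.
\medskip

Section~2 fixes the notation. In Section~3 we find sublattices whose
determinant is a prime up to a controlled factor, and in Section~4 we
show how to split off such a sublattice. Section~5 contains the $2$-adic
argument. Theorem~\ref{thm:lg} is proved in Section~6, and
Theorems~\ref{thm:nil} and \ref{thm:main} in Section~7. Two standard
lemmas are proved in the appendix, Section~8.

\section{Notation and definitions}

$A^{(n,m)}$ : the $n\times m$ matrices over a ring $A$

$\Sym_n(A)$ : the symmetric matrices in $A^{(n,n)}$

$\Sym_n^*$ : the half-integral matrices in $\Sym_n(\Q)$

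$T\equiv T'\bmod M$ : means $T-T'\in M\Sym_n^*$, for $T,T'\in\Sym_n^*$

$T[U]:=\tp{U}TU$, and $T\perp T':=\smat{T}{0}{0}{T'}$

$e(X):=\exp(2\pi\sqrt{-1}\tr X)$

$\HH_n$ : the Siegel upper half space

$\Sp_n$ : the symplectic group of matrices of size $2n$

$\Gamma^{(n)}(N)$ : the principal congruence subgroup of level $N$ of
$\Sp_n(\Z)$

$\Gamma_0^{(n)}(N)$ : the group of $\smat ABCD\in\Sp_n(\Z)$ with
$C\equiv0\bmod N$

$\bn(X):=\smat{1_n}{X}{0}{1_n}$, and
$\bmm(g):=\smat{g}{0}{0}{\tp{g}^{-1}}$

\smallskip
The \emph{$M$-part} of a positive integer is its largest divisor composed
of primes dividing $M$.

\subsection{Quadratic forms}\label{ss:qf}
Two symmetric matrices $T$ and $T'$ are \emph{equivalent over $\Z_q$} if
$T'=T[g]$ with $g\in\GL_n(\Z_q)$. We use the following facts
(cf.~\cite[Chapter~8]{Ca}). For odd $q$, every symmetric matrix over
$\Q_q$ is equivalent over $\Z_q$ to a diagonal one. For $q=2$, it is
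equivalent to a block diagonal one with blocks of size at most two. The
equivalence class of a non-singular matrix is open.

When $n=b+r$ is given, we write
\begin{equation}\label{eq:block}
 T=\begin{pmatrix}H&\frac12R\\[2pt] \frac12\tp{R}&S\end{pmatrix},\quad
 Z=\begin{pmatrix}\omega&z\\ \tp{z}&\tau\end{pmatrix},\quad
 u_\lambda=\begin{pmatrix}1_b&\lambda\\0&1_r\end{pmatrix},
\end{equation}
where $H$ and $\omega$ have size $b$. The matrix $T[u_\lambda]$ has the
same block $H$, and its blocks $R$ and $S$ are
\begin{equation}\label{eq:shift}
 R+2H\lambda,\qquad
 S+\tfrac12(\tp{\lambda}R+\tp{R}\lambda)+H[\lambda].
\end{equation}
If $H$ is non-singular, we put $T^\flat:=S-\frac14H^{-1}[R]$. This matrix
does not change when $T$ is replaced by $T[u_\lambda]$.

\subsection{Modular forms}\label{ss:mf}
Let $\theta(Z)=\sum_{x\in\Z^{(n,1)}}e(Z[x])$ and
$j(\gamma,Z)=\theta(\gamma Z)/\theta(Z)$. For
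$\gamma=\smat ABCD\in\Gamma^{(n)}(4)$ one has $j(\gamma,Z)^2=\det(CZ+D)$.
For $k\in\frac12\Z$ let $\MM_k^{(n)}$ be the space of holomorphic
functions $F$ on $\HH_n$ such that
\[
 F(\gamma Z)=j(\gamma,Z)^{2k}F(Z)\qquad(\gamma\in\Gamma^{(n)}(N))
\]
for some $N$ divisible by $4$, with the usual condition at the cusps if
$n=1$. We call such an $N$ \emph{a level} of $F$. The spaces
$\MM_k^{(n),\epsilon}$ of the introduction are subspaces of
$\MM_k^{(n)}$. We need three standard operations.

\smallskip
(a) The space $\MM_k^{(n)}$ is stable under $F(Z)\mapsto F(Z+X)$ for
$X\in\Sym_n(\Q)$. Hence, for $F\in\MM_k^{(n),\epsilon}$,
$T_0\in\Sym_n^*$ and $M\geq1$, the function
\[
 F_{T_0,M}(Z):=\sum_{T\equiv T_0\bmod M}a(T)\,e(TZ)
\]
lies in $\MM_k^{(n)}$. Indeed, it is a linear combination of the
functions $F(Z+X/M)$ with $X\in\Sym_n(\Z)$.

\smallskip
(b) For $F\in\MM_k^{(n),\epsilon}$ and $1\leq r\leq n$, the Siegel
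operator gives the form $\sum_S a(S\perp0_{n-r})\,e(S\tau)$ in
$\MM_k^{(r),\epsilon}$.

\smallskip
(c) Let $F\in\MM_k^{(n),\epsilon}$, let $n=b+r$ with $b,r\geq1$, and let
$H\in\Sym_b^*$ be positive definite. Then
\[
 F_H(\tau):=\sum_{S\in\Sym_r^*}a(H\perp S)\,e(S\tau)
\]
lies in $\MM_{k-b/2}^{(r),\epsilon}$. In fact, the Fourier-Jacobi
coefficient of $F$ of index $H$ has a theta decomposition
$\sum_R h_R(\tau)\vartheta_{H,R}(\tau,z)$, where $R$ runs over
$\Z^{(b,r)}/2H\Z^{(b,r)}$ (cf.~\cite[\S3]{Zi}). The $\vartheta_{H,R}$ are
linearly independent as functions of $z$, and each of them is a Jacobi
form of weight $b/2$ on a congruence subgroup. So every $h_R$ is modular
of weight $k-b/2$, and $F_H=h_0$. The relation (\ref{eq:sign}) for $F_H$
follows from that for $F$.

\section{Sublattices of almost prime determinant}

For $T\in\Sym_n^*$ let $\Delta_b(T)$ be the determinant of the upper left
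$b\times b$ block of $2T$, with $\Delta_0(T)=1$. In this section we
arrange that $\Delta_b(T)$ is a prime up to a fixed factor, without
changing the class of $T$ or its residue modulo $M$.

\begin{lemma}\label{lem:minor}
Let $T\in\Sym_n^*$ be positive definite, let $1\leq b<n$, and let $M$ be
a positive multiple of $2\det(2T)$. Let $d$ be the $M$-part of
$\Delta_b(T)$. Then for infinitely many primes $p$ there is
$U\in\SL_n(\Z)$ such that
\[
 U\equiv1_n\bmod M,\qquad \Delta_b(T[U])=dp .
\]
\end{lemma}

\begin{proof}
After replacing $M$ by a power, we may assume that the $M$-part of
$\Delta_b(T[U])$ equals $d$ for every $U\equiv1_n\bmod M$. We argue by
induction on $b$. Applying the case $b-1$ if $b>1$, we may assume that
$q^2\nmid\Delta_{b-1}(T)$ for every prime $q\nmid M$.

Let $e_1,\dots,e_n$ be the standard basis and put
$\Lambda=\Z e_b+\dots+\Z e_n$. This lattice has rank at least two. For
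$x\in\Lambda$ let $Q(x)$ be the Gram determinant of
$e_1,\dots,e_{b-1},x$ with respect to $2T$. Then $Q$ is a positive
definite quadratic form with integer values, and $Q(e_b)=\Delta_b(T)$.

Let $q\nmid M$ be a prime. Then $q$ is odd and $2T$ is non-degenerate
modulo $q$. The span $E$ of $e_1,\dots,e_{b-1}$ in $\F_q^n$ has a radical
of dimension at most one. Hence $E$ lies in a non-degenerate subspace of
dimension $b$. Indeed, if the radical is zero, we adjoin an anisotropic
vector of $E^\perp$; otherwise we adjoin a vector which is not orthogonal
to the radical. It follows that $q$ does not divide all values of $Q$.

By Lemma~\ref{lem:prime} in the appendix, for infinitely many primes
$p\nmid M$ there is $x\in e_b+M\Lambda$ with $Q(x)=dp$. The greatest
common divisor of the coordinates of $x$ is prime to $M$, and its square
divides $dp$. Thus $x$ is primitive, and $x=Ve_b$ for some
$V\in\SL(\Lambda)$. The reduction of $V$ modulo $M$ fixes $e_b$, so it
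lifts to some $V'\in\SL(\Lambda)$ which fixes $e_b$. The matrix
$U=1_{b-1}\perp VV'^{-1}$ has the required properties.
\end{proof}

\section{Fourier-Jacobi coefficients with index of almost prime
determinant}

Throughout this section $n=b+r$ with $b,r\geq1$, and we use the notation
(\ref{eq:block}). We show that an index of the kind found in
Lemma~\ref{lem:minor} occurs as an orthogonal summand in the support of
$F$.

\begin{prop}\label{prop:split}
Let $F\in\MM_k^{(n),\epsilon}$ with $\epsilon b$ even, and let $M$ be an
even positive integer. Let $T_0\in\Sym_n^*$ be a positive definite matrix
with $a(T_0)\neq0$, whose blocks $H$ and $R_0$ satisfy
\[
 R_0\equiv0\bmod M,\qquad \det(2H)=dp,\qquad d\mid M .
\]
Here $p$ is a prime which divides neither $M$ nor a given level $N_1$ of
$F_{T_0,M}$. Then there is $T\equiv T_0\bmod M$, with upper left block
$H$, such that
\[
 a(T)\neq0\quad\mbox{and}\quad R\in2H\Z^{(b,r)} .
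\]
In particular $a(H\perp T^\flat)\neq0$.
\end{prop}

Let $\mathcal C$ be the set of all $T\equiv T_0\bmod M$ with upper left
block $H$, and put
\[
 \Psi(Z):=\sum_{T\in\mathcal C}a(T)\,e(TZ).
\]
This is the term of index $H$ in the Fourier-Jacobi expansion of
$F_{T_0,M}$. We have $\Psi\neq0$, because $T_0\in\mathcal C$.

\subsection{The functions $\Psi_v$}
For $\lambda,\mu\in\Q^{(b,r)}$ let $[\lambda,\mu]$ be the automorphism of
$\HH_n$ which fixes $\tau$ and acts by
\begin{align*}
 z&\mapsto z+\lambda\tau+\mu,\\
 \omega&\mapsto\omega+\lambda\tau\,\tp{\lambda}+\lambda\,\tp{z}
 +z\,\tp{\lambda}+\tfrac12(\lambda\,\tp{\mu}+\mu\,\tp{\lambda}).
\end{align*}
By (\ref{eq:shift}) we have
\begin{equation}\label{eq:term}
 e(T\cdot[\lambda,\mu]Z)
 =e(R\,\tp{\mu}+H\lambda\,\tp{\mu})\;e(T[u_\lambda]Z).
\end{equation}
We embed $\Sp_r$ in $\Sp_n$ so that it acts on the variable $\tau$. The
usual relation in the Jacobi group is
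\begin{equation}\label{eq:conj}
 [\lambda,\mu]\circ\gamma=\gamma\circ[(\lambda,\mu)\gamma]
 \qquad(\gamma\in\Sp_r(\Z)).
\end{equation}
No central term occurs, because $[\lambda,\mu]$ is the exponential of an
element of the Lie algebra which depends linearly and
$\Sp_r$-equivariantly on $(\lambda,\mu)$.

The group $(2H)^{-1}\Z^b/\Z^b$ has order $dp$. We choose a column vector
representing an element of order $p$, and we let $\xi$ be $M$ times this
vector. Then $\xi\notin\Z^b$, and both $p\xi$ and $2H\xi$ lie in $M\Z^b$.
We put
\[
 \eta:=pH[\xi]\in\Z,\qquad
 \rho(R):=p\,\tp{\xi}R\in\Z^{(1,r)}\quad(R\in\Z^{(b,r)}).
\]
The discriminant form of $2H$ is non-degenerate on its $p$-part, which is
generated by $\xi$. Therefore $p\nmid\eta$, and $\rho(R)\equiv0\bmod p$
if and only if $R\in2H\Z_p^{(b,r)}$. For $q\neq p$ we have
$M\Z_q^b\subset2H\Z_q^b$, since $d\mid M$. Hence for $R\equiv0\bmod M$ we
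obtain
\begin{equation}\label{eq:rho}
 R\in2H\Z^{(b,r)}\iff\rho(R)\equiv0\bmod p .
\end{equation}

For $v=(x,y)$ with $x,y\in\Z^{(1,r)}$ we define
$\Psi_v:=\Psi\circ[\xi x,\xi y]$. By (\ref{eq:term}),
\begin{equation}\label{eq:psiv}
 \Psi_v(Z)=\sum_{T\in\mathcal C}a(T)\;
 e\!\left(\frac{(\rho(R)+\eta x)\,\tp{y}}{p}\right)e(T[u_{\xi x}]Z).
\end{equation}
This function depends only on $v$ modulo $p$. For $y$ this is evident.
For $x$ it follows because $p\xi x'\in M\Z^{(b,r)}$ for integral $x'$, so
that $T\mapsto T[u_{p\xi x'}]$ is a permutation of $\mathcal C$ which
preserves $a(T)$ and adds $2p\eta x'$ to $\rho(R)$. From now on we take
$v\in\F_p^{2r}$.

\begin{lemma}\label{lem:sum}
We have $\sum_{v\in\F_p^{2r}}\Psi_v=p^r\,\Psi$.
\end{lemma}

\begin{proof}
For $x\in\Z^{(1,r)}$ let $\mathcal C_x$ be the set of $T\in\mathcal C$
with $\rho(R)\equiv-\eta x\bmod p$. These sets form a partition of
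$\mathcal C$ as $x$ runs modulo $p$. Summing (\ref{eq:psiv}) over $y$, we
get
\[
 \sum_v\Psi_v(Z)=p^r\sum_{x\bmod p}\ \sum_{T\in\mathcal C_x}
 a(T)\,e(T[u_{\xi x}]Z).
\]
So it suffices to show that $T\mapsto T^*:=T[u_{\xi x}]$ is a bijection
from $\mathcal C_x$ onto $\mathcal C_{-x}$, and that $a(T^*)=a(T)$.

Let $T\in\mathcal C_x$ and $\rho=\rho(R)$. By (\ref{eq:shift}) the blocks
of $T^*$ are
\[
 R^*=R+2H\xi x,\qquad
 S^*=S+\frac1{2p}\left(\tp{x}\rho+\tp{\rho}\,x+2\eta\,\tp{x}x\right).
\]
Since $\rho\equiv-\eta x\bmod p$, the matrix $T^*$ is integral at the odd
prime $p$. At every prime $q\neq p$ the matrix $u_{\xi x}$ lies in
$\SL_n(\Z_q)$ and is congruent to $1_n$ modulo $M$. Hence
$T^*\in\mathcal C$. Moreover
$\rho(R^*)=\rho+2\eta x\equiv-\rho\bmod p$, so $T^*\in\mathcal C_{-x}$.
The same construction with $-x$ gives the inverse map.

By (\ref{eq:rho}) we have $R^*+R\in2H\Z^{(b,r)}$. Thus $T^*$ and
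$T[(-1_b)\perp1_r]$ have the same block $H$ and the same matrix
$T^\flat$, and their blocks $R^*$ and $-R$ are congruent modulo
$2H\Z^{(b,r)}$. They are therefore related by some $u_\lambda$ with
integral $\lambda$. By (\ref{eq:sign}) we conclude that
$a(T^*)=(-1)^{\epsilon b}a(T)=a(T)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:split}}
Suppose that no such $T$ exists. Let $\mathcal L_0$ be the Lagrangian
subspace $\{(0,y)\}$ of $\F_p^{2r}$. By (\ref{eq:psiv}) and
(\ref{eq:rho}),
\[
 \sum_{v\in\mathcal L_0}\Psi_v(Z)
 =p^r\sum_{\substack{T\in\mathcal C\\ R\in2H\Z^{(b,r)}}}a(T)\,e(TZ)=0 .
\]

Let $\gamma=\smat ABCD\in\Gamma^{(r)}(N_1)$, regarded as an element of
$\Gamma^{(n)}(N_1)$. The square of $j(\gamma,Z)$ is $\det(C\tau+D)$, so
$j(\gamma,Z)$ depends only on $\tau$. Since $\gamma$ commutes with the
translations in $\omega$, the transformation law of $F_{T_0,M}$ gives
$\Psi(\gamma Z)=j(\gamma,Z)^{2k}\Psi(Z)$. By (\ref{eq:conj}) it follows
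that
\[
 \Psi_v(\gamma Z)=j(\gamma,Z)^{2k}\,\Psi_{v\gamma}(Z).
\]
Because $p\nmid N_1$, the group $\Gamma^{(r)}(N_1)$ maps onto
$\Sp_r(\F_p)$, which acts transitively on the Lagrangian subspaces. Hence
$\sum_{v\in\mathcal L}\Psi_v=0$ for every Lagrangian subspace
$\mathcal L$.

We identify the symplectic space $\F_p^{2r}$ with $\F_{p^r}^{\,2}$,
equipped with the trace of the determinant. Its $p^r+1$ lines over
$\F_{p^r}$ are Lagrangian, and every non-zero vector lies on exactly one
of them. Summing over these lines and using Lemma~\ref{lem:sum}, we find
\[
 0=p^r\,\Psi+\sum_{v\in\F_p^{2r}}\Psi_v=2p^r\,\Psi .
\]
This contradicts $\Psi\neq0$, so $T$ exists. If $R=2H\lambda$, then
$T[u_{-\lambda}]=H\perp T^\flat$, which gives the last assertion.
\qed

\section{Supports of vectors in $2$-adic representations}

Let $G_n$ be the metaplectic double cover of $\Sp_n(\Q_2)$. It splits
uniquely over the unipotent radicals of parabolic subgroups and over
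$\bmm(\SL_n(\Q_2))$, and we regard these groups as subgroups of $G_n$.
Representations are smooth and complex. They need not be admissible or
genuine.

\subsection{The support of a vector}\label{ss:supp}
Let $\bN_n=\bn(\Sym_n(\Q_2))$, and let $\psi$ be the $2$-component of the
standard character of $\mathbb A/\Q$. Let $V$ be a representation of
$G_n$. For $T\in\Sym_n(\Q_2)$ let $V_T$ be the largest quotient of $V$ on
which each $\bn(X)$ acts by $\psi(\tr TX)$. We write $v_T$ for the image
of $v\in V$ in $V_T$, and we put
\[
 \supp(v):=\{T\in\Sym_n(\Q_2)\mid v_T\neq0\}.
\]

By Fourier transformation, $V$ is a non-degenerate module over the
algebra of locally constant functions with compact support on
$\Sym_n(\Q_2)$. One has $v_T=0$ if and only if $v$ is annihilated by the
characteristic function $1_\Omega$ of some compact open neighbourhood
$\Omega$ of $T$ (cf.~\cite[\S1, \S5]{BZ}). Consequently $\supp(v)$ is
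closed, and it is empty only for $v=0$. If $\tilde g\in G_n$ lies over
$\bmm(g)$, then the relation
$\tilde g\,\bn(X)\tilde g^{-1}=\bn(gX\,\tp{g})$ gives
\begin{equation}\label{eq:move}
 T\in\supp(\tilde gv)\iff T[g]\in\supp(v).
\end{equation}

By strong approximation, $\MM_k^{(n)}$ is identified with the space of
holomorphic automorphic forms of weight $k$ on the adelic metaplectic
group of \cite{We}. Right translation at $2$ makes it a representation of
$G_n$, which factors through $\Sp_n(\Q_2)$ if $k\in\Z$. The element
$\bn(X)$ multiplies $a(T)$ by $\psi(\tr TX)$, so
$1_\Omega F=\sum_{T\in\Omega}a(T)\,e(TZ)$. Therefore
\begin{equation}\label{eq:closure}
 \supp(F)\mbox{ is the $2$-adic closure of }\{T\mid a(T)\neq0\}.
\end{equation}
If $F\in\MM_k^{(n),\epsilon}$, then $F$ is fixed by $\bmm(\SL_n(\Z))$,
embedded diagonally in the finite adelic group. It is then fixed by the
closure of this group, and in particular by $\bmm(\SL_n(\Z_2))$.

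\subsection{Points of rank one}
The next lemma is the main point of this section.

\begin{lemma}\label{lem:rankone}
Let $r\geq2$, let $W$ be a representation of $G_r$, and let $w\in W$ be
fixed by $\bmm(\SL_r(\Z_2))$. Assume that $\supp(w)$ contains non-zero
matrices arbitrarily close to $0$. Then $\supp(w)$ contains
$\diag(c,0,\dots,0)$ for some $c\neq0$.
\end{lemma}

\begin{proof}
Suppose that it contains no such matrix. We put
\begin{align*}
 \bU&:=\left\{\bmm\!\left(\smat{1}{0}{h}{1_{r-1}}\right)\;\middle|\;
 h\in\Q_2^{(r-1,1)}\right\},\\
 \bV&:=\bU\cdot\{\bn(X)\in\bN_r\mid X_{11}=0\}.
\end{align*}
Then $\bV$ is the unipotent radical of a parabolic subgroup with Levi
factor $\SL_2\times\GL_{r-1}$, where $\SL_2$ acts on the coordinates $1$
and $r+1$. So the space of coinvariants $J=W_{\bV}$ is a representation
of $G_1$. Let $w'$ be the image of $w$ in $J$.

For $c\in\Q_2$ the map $W\to J_c$ factors through
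$W_{\diag(c,0,\dots,0)}$. Hence $w'_c=0$ for all $c\neq0$. It follows
that $\bn(x)w'-w'$ has empty support for every $x\in\Q_2$, so $w'$ is
fixed by $\bN_1$. The stabilizer of $w'$ is open, and an open subgroup of
$\SL_2(\Q_2)$ which contains $\bN_1$ is the whole group. In particular,
$w'$ is fixed by an element $\tilde t$ lying over $\bmm(t)$, where
$t=\diag(2,1,\dots,1)$.

Now we consider $W_0=W_{\bN_r}$ as a representation of $\SL_r(\Q_2)$. We
have $(W_0)_{\bU}=J_0$, so $\tilde tw_0-w_0$ has image zero in
$(W_0)_{\bU}$. The vector $w_0$ is fixed by $\SL_r(\Z_2)$, and
$\tilde tw_0$ is fixed by $t\SL_r(\Z_2)t^{-1}$. Both groups contain the
Iwahori subgroup of matrices which are lower triangular modulo $2$.
Lemma~\ref{lem:iwahori} in the appendix therefore gives
\[
 \tilde tw_0=w_0 .
\]
We conjugate this relation by signed permutation matrices in $\SL_r(\Z)$
and multiply the resulting elements. This shows that $w_0$ is fixed by an
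element $\tilde\delta$ lying over $\bmm(\delta)$, where
$\delta=\diag(1,2,\dots,2)$.

Thus $0\notin\supp(\tilde\delta w-w)$. Since this support is closed, it
is disjoint from $\Omega=2^s\Sym_r(\Z_2)$ for some $s$. By
(\ref{eq:move}), for every $T\in\Omega$ we have
\[
 T\in\supp(w)\iff T[\delta]\in\supp(w).
\]
Note also that $T[\delta]\in\Omega$. By assumption there is a non-zero
$T\in\supp(w)\cap\Omega$. After applying an element of $\SL_r(\Z_2)$, we
may assume that its upper left entry $c$ is non-zero. Then all the
matrices $T[\delta^i]$ with $i\geq0$ lie in $\supp(w)$, and they converge
to $\diag(c,0,\dots,0)$. As $\supp(w)$ is closed, this is a
contradiction.
\end{proof}

\subsection{Points of higher rank}
We transfer Lemma~\ref{lem:rankone} to other singular points by means of
the Fourier-Jacobi module.

\begin{prop}\label{prop:extend}
Let $V$ be a representation of $G_n$, and let $v\in V$ be fixed by
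$\bmm(\SL_n(\Z_2))$. Let $n=b+r$ with $b\geq0$ and $r\geq2$, and let
$H\in\Sym_b(\Q_2)$ be non-singular. Assume that $H\perp S\in\supp(v)$ for
non-zero matrices $S$ arbitrarily close to $0$. Then
\[
 H\perp\diag(c,0,\dots,0)\in\supp(v)
\]
for some $c\neq0$.
\end{prop}

\begin{proof}
For $b=0$ this is Lemma~\ref{lem:rankone}, so let $b\geq1$. Let $V'$ be
the largest quotient of $V$ on which $\bn(X\perp0_r)$ acts by
$\psi(\tr HX)$ for all $X\in\Sym_b(\Q_2)$. Since $H$ is non-singular,
$V'$ is a representation of the semi-direct product of $G_r$ with a
Heisenberg group, whose centre acts by a non-trivial character. By the
Stone-von Neumann theorem for smooth representations
\cite[Chapitre~2]{MVW}, we have
\[
 V'\cong\omega_H\otimes W,
\]
where $\omega_H$ is the Weil representation and $W$ is a representation
of $G_r$.

We realize $\omega_H$ on the Schwartz functions $\phi$ on $\Q_2^{(b,r)}$.
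In this model $\bn(X)\in\bN_n$ multiplies $\phi(x)$ by
$\psi(\tr((H\perp0_r)[u_x]X))$, and for $g\in\SL_r(\Q_2)$ the element
$\bmm(1_b\perp g)$ sends $\phi(x)$ to $\phi(xg)$. The image of $v$ in
$V'$ is a $W$-valued Schwartz function. Let $w\in W$ be its value at
$x=0$. Then $w$ is fixed by $\bmm(\SL_r(\Z_2))$.

The upper right block of $(H\perp0_r)[u_x]$ is $Hx$, which vanishes only
for $x=0$. So taking coinvariants under the off-diagonal block of $\bN_n$
amounts to evaluation at $x=0$. This gives isomorphisms
$V_{H\perp S}\cong W_S$ which send $v_{H\perp S}$ to $w_S$. Hence
\[
 \supp(w)=\{S\mid H\perp S\in\supp(v)\},
\]
and the assertion follows from Lemma~\ref{lem:rankone}.
\end{proof}

\section{Proof of Theorem \ref{thm:lg}}\label{s:lg}

\subsection{The induction}
Clearly (1) implies (2). We prove the converse by induction on $t$, for
all degrees and weights at once. There is nothing to prove for $t=1$. Let
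$t\geq2$, and put $b=n_1$ and $r=n-b$.

Let $T_1$ be a matrix as in (2), and let $\mathcal P$ be the set of
primes dividing $2\det(2T_1)$. For each $q\in\mathcal P$ there is
$g_q\in\GL_n(\Z_q)$ such that
\[
 T_1[g_q]=H_q\perp S_q,
\]
where $H_q$ has size $b$, and where $S_2$ has shape $(n_2,\dots,n_t)$.
For $q=2$ this is the assumption, and for odd $q$ it follows from
\S\ref{ss:qf}. Multiplying a column of $g_q$ by a unit, we may assume
that $\det g_q=1$. We put
\[
 d:=\prod_{q\in\mathcal P}q^{\operatorname{ord}_q\det(2H_q)} .
\]

Let $M$ be a high power of $\prod_{q\in\mathcal P}q$, divisible by $d$
and by $2\det(2T_1)$. We choose $U\in\SL_n(\Z)$ with
$U\equiv g_q\bmod M\Z_q$ for all $q\in\mathcal P$, and we put
$T_0=T_1[U]$. Then $a(T_0)\neq0$. If the power defining $M$ is high
enough, every $T\equiv T_0\bmod M$ has the following properties, in the
notation (\ref{eq:block}).
\begin{enumerate}
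\item[(i)] $R\equiv0\bmod M$.
\item[(ii)] $\det(2H)\neq0$, and the $M$-part of $|\det(2H)|$ is $d$.
\item[(iii)] $T^\flat$ is equivalent to $S_2$ over $\Z_2$.
\end{enumerate}
For (iii) we use that the class of $S_2$ is open.

We fix a level $N_1$ of $F_{T_0,M}$. By Lemma~\ref{lem:minor} there are a
prime $p\nmid MN_1$ and a matrix $U'\in\SL_n(\Z)$ with
$U'\equiv1_n\bmod M$ and $\Delta_b(T_0[U'])=dp$. We have
$T_0[U']\equiv T_0\bmod M$. So replacing $T_0$ by $T_0[U']$ changes
neither $a(T_0)$ nor the form $F_{T_0,M}$.

Now Proposition~\ref{prop:split} applies. It gives $T\equiv T_0\bmod M$,
whose upper left block $H$ is that of $T_0$, such that
$a(H\perp T^\flat)\neq0$. The matrix $T^\flat$ is positive semi-definite,
because this coefficient is non-zero. By (iii) it is positive definite
and equivalent over $\Z_2$ to a matrix of shape $(n_2,\dots,n_t)$.

Thus the form $F_H\in\MM_{k-b/2}^{(r),\epsilon}$ of \S\ref{ss:mf}(c)
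satisfies (2) for the shape $(n_2,\dots,n_t)$. By induction there is a
positive definite $S$ of this shape with $a(H\perp S)\neq0$. This is (1).
\qed

\subsection{Proof of Corollary \ref{cor:two}}
Let $a(T)\neq0$. By (\ref{eq:sign}) we may assume that
$T=T_1\perp0_{n-r}$, where $T_1$ is positive definite of size $r$. If
$r=0$, we are done. If $\epsilon=1$, then $T$ has no automorphism of
determinant $-1$, so $r=n$ and $n$ is even.

Over $\Z_2$ the matrix $T_1$ is equivalent to a block diagonal matrix
with blocks of size at most two. If $\epsilon=1$, the number of blocks of
size one is even, and we group them in pairs. Now we apply
Theorem~\ref{thm:lg} to the form of degree $r$ given by
\S\ref{ss:mf}(b).
\qed

\section{Proofs of Theorem \ref{thm:nil} and Theorem \ref{thm:main}}

\subsection{Proof of Theorem \ref{thm:nil}}\label{ss:nil}
Let $\Sigma=\{T\mid a(T)\neq0\}$. We claim that
\begin{equation}\label{eq:nodiag}
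 \mbox{no element of $\Sigma$ is diagonalizable over }\Z_2 .
\end{equation}
Suppose that $T\in\Sigma$ is diagonalizable over $\Z_2$. We may assume
that $T=T_1\perp0_{n-r}$ with $T_1$ positive definite, and we have
$r\geq1$ since $a(0)=0$. The matrix $T_1$ represents the quotient of the
quadratic lattice of $T$ by its radical, so it is diagonalizable over
$\Z_2$ as well. We apply Theorem~\ref{thm:lg}, with the shape
$(1,\dots,1)$, to the form of degree $r$ in \S\ref{ss:mf}(b). This gives
a non-zero diagonal coefficient of $F$, contrary to the assumption. Thus
(\ref{eq:nodiag}) holds.

By (\ref{eq:closure}) it remains to show that $0\notin\supp(F)$. Suppose
that $0\in\supp(F)$. Let $b\geq0$ be maximal such that
$H\perp0_{n-b}\in\supp(F)$ for some non-singular diagonal
$H\in\Sym_b(\Q_2)$, and put $r=n-b$.

If $r=0$, then the class of $H$ is open and hence meets $\Sigma$. This
contradicts (\ref{eq:nodiag}). So $r\geq1$. We take $T_i\in\Sigma$
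converging to $H\perp0_r$. For large $i$ the off-diagonal block of $T_i$
can be removed by some $u_\lambda\in\SL_n(\Z_2)$, and the upper left
block of $T_i$ is equivalent to $H$ over $\Z_2$. Hence
\[
 T_i[g_i]=H\perp S_i,\qquad g_i\in\GL_n(\Z_2),\qquad S_i\to0 .
\]
Multiplying the last column of $g_i$ by a unit, we may assume that
$\det g_i=1$. Then $H\perp S_i\in\supp(F)$ by (\ref{eq:move}). By
(\ref{eq:nodiag}) the matrix $S_i$ is not diagonal, so $S_i\neq0$ and
$r\geq2$. Proposition~\ref{prop:extend} now contradicts the maximality of
$b$.
\qed

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:main}
Let $4\nmid N$, and let $F$ be as in the first assertion. Since
$\chi(-1)=(-1)^k$, we have $F\in\MM_k^{(n),0}$. By Theorem~\ref{thm:nil}
and (\ref{eq:closure}), the image of $F$ in the $\bN_n$-coinvariants of
$\MM_k^{(n)}$ is zero.

Let $N'$ be the odd part of $N$. The conductor of $\chi$ divides $N'$, so
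$F$ is invariant under $\Gamma_0^{(n)}(2)\cap\Gamma^{(n)}(N')$. Hence $F$
is fixed by the group of all $\smat ABCD\in\Sp_n(\Z_2)$ with
$C\equiv0\bmod2$. This group contains an Iwahori subgroup, and
Lemma~\ref{lem:iwahori} shows that $F=0$.

For the second assertion it is enough to treat $N=4$. Let $E$ be the
Siegel-Eisenstein series of degree $n\geq2$, level one and even weight
$k>n+1$, with Fourier coefficients $c(T)$. We put
\[
 E'(Z):=\sum_{T\in\Sym_n(\Z)}c(T)\,e(TZ)
 =2^{-n(n-1)/2}\sum_X E(Z+\tfrac12X),
\]
where $X$ runs modulo $2$ over the integral symmetric matrices with even
diagonal. Let $\gamma=\smat ABCD\in\Gamma_0^{(n)}(4)$ and $X'=X[D]$. The
map $X\mapsto X'$ permutes these classes modulo $2$. Since
$A\,\tp{D}\equiv1_n\bmod4$, the matrix
\[
 \bn(\tfrac12X)\,\gamma\,\bn(-\tfrac12X')=
 \begin{pmatrix}
 A+\frac12XC&B+\frac12(XD-AX')-\frac14XCX'\\[2pt]
 C&D-\frac12CX'
 \end{pmatrix}
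\]
is integral. Hence $E'\in M_k(\Gamma_0^{(n)}(4))$. All diagonal
coefficients of $E-E'$ vanish. Its coefficient at
$\smat{1}{1/2}{1/2}{1}\perp0_{n-2}$ is a coefficient of the Eisenstein
series of degree two, namely a non-zero multiple of $L(2-k,\chi_{-3})$.
Thus $E-E'\neq0$.
\qed

\subsection{Proofs of Corollary \ref{cor:lattice} and Corollary
\ref{cor:cycle}}\label{ss:cor}
In Corollary~\ref{cor:lattice} we first take $m_2=\dots=m_n=0$. Then the
theta series of degree one coincide, and their behaviour at
$\sqrt{-1}\,y$ as $y\to0$ shows that $L_1$ and $L_2$ have the same rank
and the same determinant. The rank is an even number $2k$, because an
even lattice of odd rank has level divisible by $4$. Let $N$ be the least
common multiple of the two levels. Both theta series of degree $n$ lie in
$M_k(\Gamma_0^{(n)}(N),\chi)$ for the same character $\chi$, and
$\chi(-1)=(-1)^k$ (cf.~\cite{An}). Theorem~\ref{thm:main} shows that
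their difference is zero. If $n\geq2k$, it follows that $L_1$ embeds in
$L_2$. This embedding is an isometry, since the determinants agree.

For Corollary~\ref{cor:cycle} we use Kudla's modularity conjecture, which
was proved by Bruinier and Westerholt-Raum \cite{BR}. It says that the
generating series of the special cycles of codimension $n$ attached to
the cosets in $(L'/L)^n$ is a Siegel modular form of weight $1+m/2$ for
the Weil representation, with values in $\mathrm{CH}^n(X_L)_\C$. We take
the component of the zero coset. For every linear form $\ell$ on
$\mathrm{CH}^n(X_L)_\C$ we obtain
\[
 F_\ell:=\sum_T\ell(Z(T))\,e(TZ)\in\MM_{1+m/2}^{(n),0},
\]
because $Z(T[U])=Z(T)$ for $U\in\GL_n(\Z)$. If the level $N$ of $L$ is
not divisible by $4$, then $m$ is even and $F_\ell$ is a form on
$\Gamma_0^{(n)}(N)$ with a character modulo $N$. Now let $\ell$ vanish on
the proposed generators. Then $F_\ell=0$ by Corollary~\ref{cor:two} in
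the first case, and by Theorem~\ref{thm:main} in the second. So $\ell$
vanishes on every $Z(T)$.
\qed

\section{Appendix}

\subsection{Prime values of quadratic forms}
We need the following version of the classical theorem of Dirichlet and
Weber on primes represented by a quadratic form.

\begin{lemma}\label{lem:prime}
Let $Q$ be a positive definite quadratic form with integer values on a
lattice $\Lambda$ of rank at least two, and let $M\geq1$. Assume that no
prime $q\nmid M$ divides all values of $Q$. Let $0\neq x_0\in\Lambda$,
and let $d$ be the $M$-part of $Q(x_0)$. Then for infinitely many primes
$p$ there is $x\in x_0+M\Lambda$ with $Q(x)=dp$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem there is $y\in\Lambda$, linearly
independent of $x_0$, such that $Q(y)$ is prime to $Q(x_0)/d$. Replacing
$\Lambda$ by $\Z x_0+\Z y$, we may assume that $\Lambda$ has rank two. We
identify $\Lambda\otimes\Q$ with an imaginary quadratic field $K$, so
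that $Q=\kappa\,\mathrm N_{K/\Q}$ with a positive rational number
$\kappa$. Let $\mathcal P$ be a finite set of primes, containing those
which divide $M$, such that $\kappa\in\Z_q^\times$ and
$\Lambda\otimes\Z_q=\mathcal O_K\otimes\Z_q$ for all $q\notin\mathcal P$.

We choose $x_1\in x_0+M\Lambda$ such that the $M$-part of $Q(x_1)$ is $d$
and no other prime of $\mathcal P$ divides $Q(x_1)$. We write
$x_1\mathcal O_K=\mathfrak a\mathfrak b$, where the fractional ideal
$\mathfrak a$ is supported above $\mathcal P$ and $\mathfrak b$ is prime
to $\mathcal P$. Then $\kappa\,\mathrm N\mathfrak a=d$.

Let $\mathfrak f$ be a high power of $\prod_{q\in\mathcal P}q$. The ray
class of $\mathfrak b$ modulo $\mathfrak f$ contains infinitely many
prime ideals $\mathfrak p$ of degree one. We write
$\mathfrak p=\alpha\mathfrak b$, where $\alpha\in K^\times$ is
multiplicatively congruent to $1$ modulo $\mathfrak f$, and we put
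$x=\alpha x_1$. Then $x$ is integral outside $\mathcal P$ and close to
$x_1$ at the primes of $\mathcal P$. Hence $x\in x_0+M\Lambda$, and
$Q(x)=\kappa\,\mathrm N\mathfrak a\,\mathrm N\mathfrak p
=d\,\mathrm N\mathfrak p$.
\end{proof}

\subsection{Vectors fixed by an Iwahori subgroup}
The following lemma is due to Borel and Casselman
(cf.~\cite[Lemma~4.7]{Bo}). We recall the proof, because we apply it to
representations which need not be admissible.

\begin{lemma}\label{lem:iwahori}
Let $\mathcal G$ be $\SL_r(\Q_2)$ or $\Sp_n(\Q_2)$. Let $I$ be the
Iwahori subgroup attached to a Borel subgroup containing the diagonal
torus, and let $\bU$ be the unipotent radical of a parabolic subgroup
containing this Borel subgroup. For every smooth representation $V$ of
$\mathcal G$, the map $V^I\to V_{\bU}$ is injective.
\end{lemma}

\begin{proof}
For a compact subgroup $K$ let $\mathrm{av}_K$ denote the average over
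$K$. Let $I=I^+I^0I^-$ be the Iwahori factorization with respect to the
parabolic subgroup, where $I^+=I\cap\bU$. Let $t$ be an element of the
centre of the Levi factor which strictly contracts $\bU$.

Suppose that $v\in V^I$ has image zero in $V_{\bU}$. Then $v$ is
annihilated by the average over every sufficiently large compact subgroup
of $\bU$, and so by the average over $t^{-s}I^+t^s$ for large $s$. The
vector $t^sv$ is fixed by $I^0I^-$. Therefore
\[
 \mathrm{av}_I(t^sv)=\mathrm{av}_{I^+}(t^sv)
 =t^s\,\mathrm{av}_{t^{-s}I^+t^s}(v)=0 .
\]
The characteristic function of $It^sI$ is invertible in the Iwahori-Hecke
algebra \cite{IM}. Hence $v=0$.
\end{proof}

\end{document}
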